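\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\spann}{span}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
A closed curve in a closed, connected Riemannian manifold of dimension $d\ge2$ is a $t$-design curve if every Laplace--Beltrami eigenfunction of frequency at most $t$ has the same mean along the curve as over the manifold. Ehler recently proved that simple, contractible $t$-design curves exist for every length $L\ge Ct^{d-1}$, both as smooth curves and as geodesic cycles. We give a short proof of this theorem, and hence of its counterpart for polynomials on the sphere.

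A small circle is spread over the manifold by repeatedly pushing out thin fingers. A single sine wave of variable amplitude is then superimposed, and Brouwer's fixed point theorem selects the amplitude. The proof needs no partition, spanning tree, general position argument, or smoothing of corners, and it is the same in all dimensions.
\end{abstract}

\title[A short proof for optimal design curves]{A short proof of the optimal asymptotic bounds for design curves on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A finite subset of the unit sphere $\Sd\subseteq\R^{d+1}$ is a spherical $t$-design if its equal-weight quadrature rule is exact for the polynomials of degree at most $t$. Delsarte, Goethals, and Seidel \cite{DGS} introduced the notion and showed that it requires at least a constant times $t^d$ points. Korevaar and Meyers \cite{KM} conjectured that this many points suffice, and Bondarenko, Radchenko, and Viazovska \cite{BRV} proved it. Their theorem was carried over to algebraic manifolds in \cite{EMO} and to Riemannian manifolds in \cite{GG}.

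This paper concerns the version of the problem in which a curve takes the place of the points and length takes the place of cardinality. It was solved by Ehler \cite{Ehler}. Our contribution is a simpler proof of his result.

\subsection{Spherical design curves}
We write $\int_\gamma f$ for the integral of $f$ along a curve $\gamma$ with respect to arclength, and $\mu$ for the normalized Riemannian measure.

\begin{definition}[Sphere]
A closed rectifiable curve $\gamma$ in $\Sd$ of length $L>0$ is a \emph{spherical $t$-design curve} if $\frac1L\int_\gamma P=\int_{\Sd}P\dd\mu$ whenever $P$ is a polynomial of degree at most $t$.
\end{definition}

Ehler and Gr\"ochenig \cite{EG} introduced these curves, proved that $L$ is at least a constant times $t^{d-1}$, and reached this order on $\mathbb S^2$. Lindblad reached it on $\mathbb S^3$ \cite{Lindblad1} and, if a weight along the curve is permitted, on all spheres \cite{Lindblad2}. The unweighted problem for $d\ge4$ was settled by the following theorem.

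\begin{theorem}[Ehler \cite{Ehler}]\label{thm:sphere}
Let $d\ge2$. There is $C_d>0$ such that a simple spherical $t$-design curve of length $L$ exists in $\Sd$ whenever $t$ is a positive integer and $L\ge C_dt^{d-1}$.
\end{theorem}

\subsection{Design curves on closed manifolds}
Throughout, $\M$ is a smooth, closed, connected Riemannian manifold of dimension $d\ge2$, which need not be orientable. Let $(\varphi_j)_{j\ge0}$ be a real orthonormal basis of $L^2(\M,\mu)$ consisting of eigenfunctions of the nonnegative Laplace--Beltrami operator, with eigenvalues $\lambda_j^2$, where $\lambda_j\geq0$. The space
\[
\Pi_t(\M):=\spann\{\varphi_j:\lambda_j\le t\}
\]
is finite-dimensional and contains the constants.

\begin{definition}[Manifold]
A closed rectifiable curve $\gamma$ in $\M$ of length $L>0$ is a \emph{$t$-design curve} if $\frac1L\int_\gamma P=\int_\M P\dd\mu$ for all $P\in\Pi_t(\M)$.
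\end{definition}

Here too the length is at least of order $t^{d-1}$ as $t\to\infty$, see \cite{EG,Ehler}. Direct constructions of that order are known on particular spaces, such as tori \cite{Lindblad1,EhlerTorus}, $\mathrm{Gr}_{2,4}$, and $\mathrm{SO}(3)$ \cite{EKL}. Lindblad's recent lifting method \cite{Lindblad3} applies to further manifolds with torus actions, but in high dimensions it gives larger exponents. To our knowledge, the only earlier proof of the general statement is the one in \cite{Ehler}. A \emph{geodesic cycle} is a closed curve made of finitely many geodesic segments.

\begin{theorem}[Ehler \cite{Ehler}]\label{thm:main}
There is $C_\M>0$ such that, for all real $t\ge1$ and $L\ge C_\M t^{d-1}$, the manifold $\M$ contains
\begin{itemize}
\item[(i)] a simple, smooth, contractible $t$-design curve of length $L$;
\item[(ii)] a simple, contractible geodesic cycle that is a $t$-design curve of length $L$.
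\end{itemize}
\end{theorem}

We prove Theorems \ref{thm:sphere} and \ref{thm:main} in full. The supplementary results of \cite{Ehler} on Marcinkiewicz--Zygmund inequalities and Logvinenko--Sereda sets are not considered.

\subsection{Method}
We keep the overall plan of \cite{Ehler}. One fixes a well-distributed initial curve, lengthens it where a given $P\in\Pi_t(\M)$ is large, and applies Brouwer's theorem in the variable $P$, as in \cite{BV,BRV}. Also from \cite{Ehler} is the device of including the constants, which makes the final length exactly $L$.

Most of the work in \cite{Ehler} goes into the curves. They are built from an equal-area partition and a minimum spanning tree, which is shown to be embedded. The tour around the tree is made simple by general position if $d\ge3$ and by a regular neighborhood if $d=2$, and an interpolation theorem for Jordan curves turns it into a geodesic cycle. Geodesic teeth then give each cell an exactly prescribed length. For smooth curves, the corners of the whole family are rounded uniformly. We replace all of this by three steps, see Figure \ref{fig:moves}.

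\begin{itemize}
\item[(a)] \emph{Fingers.} Start with a small circle. While some point has distance $r$ from the curve, push a thin finger towards it along a shortest path. A shortest path to the curve cannot cross the curve, so simplicity is preserved in every dimension.
\item[(b)] \emph{One corrugation.} Displace the curve in a normal direction by $\omega^{-1}a(s)\sin(\omega s)$. The result is a graph over the old curve and is therefore simple. For large $\omega$, arclength is multiplied on average by a factor that depends only on $a(s)$. This approximate information is enough for Brouwer's theorem, so no local length has to be prescribed exactly.
\item[(c)] \emph{Smooth curves first.} Geodesic cycles are obtained at the end by inscribing polygons with a uniform mesh.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,line cap=round,line join=round]
\draw[dashed] (0,1.5) circle (1.5);
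\fill (0,1.5) circle (1.3pt) node[above] {$x$};
\draw[blue,thick] (-2,0) -- (0,0)
  .. controls (.1,0) and (0,1) .. (.06,1)
  .. controls (.12,1) and (.14,0) .. (.32,0) -- (2,0);
\node[below] at (0,0) {$\gamma(0)$};
\begin{scope}[xshift=3.5cm,yshift=1.2cm]
\draw[dashed] (0,0) -- (6,0);
\draw[blue,thick] (0,0) -- (2,0);
\draw[blue,thick] plot[domain=2:6,samples=400]
  (\x,{0.5*sin(45*(\x-2))*sin(45*(\x-2))*sin(1080*\x)});
\node at (1,-1) {$P\le0$};
\node at (4,-1) {$P>0$};
\end{scope}
\end{tikzpicture}
\caption{(left) A finger enters a ball whose interior the curve had missed. (right) The curve is corrugated where $P$ is positive.}\label{fig:moves}
\end{figure}

These devices have precedents. Step (b) is the corrugation of Nash and Kuiper \cite{Nash,Kuiper}. Ghomi and Raffaelli \cite{GR} use oscillating perturbations to prescribe the length and center of mass of an arc, and Lindblad \cite{Lindblad3} converts weights into arclength by prescribing the speed along torus orbits. Step (a) combines the finger move of geometric topology with greedy insertion, as in heuristics for the traveling salesman problem \cite{RSL}. The positivity condition that links (a) to (b) is of the kind used to obtain positive quadrature formulas in \cite{MNW,FM2}.

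Apart from textbook facts, we quote one result, a kernel bound of Filbir and Mhaskar \cite{FM1}. It does not involve curves, and it lies behind the Marcinkiewicz--Zygmund inequality of \cite{FM2} that is quoted in \cite{Ehler}.

\subsection{Outline}
Section \ref{sec:corrugation} contains steps (b) and (c), which reduce the problem to one inequality for the initial curve. That curve is constructed in Section \ref{sec:initial}. In Section \ref{sec:proofs}, we check the inequality and deduce both theorems.

\section{Corrugation and Brouwer's fixed point theorem}\label{sec:corrugation}

By a \emph{loop} we mean a smooth embedding of a circle into $\M$ that is contractible. We use the same letter for a loop and for its image.

\subsection{The corrugation principle}
\begin{theorem}\label{thm:principle}
Let $\gamma$ be a loop, $\Pi\subseteq\mathcal C^\infty(\M)$ a nonzero finite-dimensional subspace, and $L>0$. Suppose that
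\begin{equation}\label{eq:condition}
\int_\gamma P<L\int_\M P\dd\mu\qquad\text{for every nonzero $P\in\Pi$ with $P\ge0$ on $\gamma$.}
\end{equation}
Then there is a loop $\hat\gamma$ such that
\begin{equation}\label{eq:exact}
\int_{\hat\gamma}Q=L\int_\M Q\dd\mu,\qquad Q\in\Pi.
\end{equation}
There is also a simple, contractible geodesic cycle $\hat\gamma$ with this property.
\end{theorem}

We equip $\Pi$ with the $L^2$-inner product and denote its closed unit ball by $\Omega$. Since $\Pi$ is finite-dimensional, the functions in $\Omega$ are uniformly bounded and uniformly Lipschitz. We parametrize $\gamma:\R/\ell\Z\to\M$ by arclength.

Constants in this section may depend on $\gamma$, $\Pi$, and $L$. This does no harm, because they do not appear in \eqref{eq:exact}.

\subsection{Two families of curves}
The average stretching produced by a sine wave of maximal slope $a\geq0$ is
\[
m(a):=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+a^2\cos^2\theta}\dd\theta .
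\]
The function $m$ is Lipschitz and increasing, with $m(0)=1$ and $m(a)\ge2a/\pi$.

\begin{lemma}[Corrugation]\label{lem:corrugation}
Let $a:\Omega\times\R/\ell\Z\to[0,\infty)$ be smooth and $\varepsilon>0$. There are loops $\gamma_P:\R/\ell\Z\to\M$, $P\in\Omega$, such that $\gamma_P(s)$ is smooth in $(P,s)$ and
\[
\Big|\int_{\gamma_P}Q-\int_0^\ell Q(\gamma(s))\,m(a(P,s))\dd s\Big|\le\varepsilon,\qquad P,Q\in\Omega.
\]
\end{lemma}

\begin{proof}
Since $\gamma$ is contractible, $\gamma^*T\M$ is trivial. The normal bundle of $\gamma$ is thus an orientable bundle over a circle, and so it is trivial as well. Its rank is $d-1\ge1$, hence there is a smooth unit normal field $\nu$ along $\gamma$. By the tubular neighborhood theorem,
\[
\Phi(s,u):=\exp_{\gamma(s)}(u\nu(s))
\]
embeds a strip $\R/\ell\Z\times[-u_0,u_0]$. For $\omega$ a large integer multiple of $2\pi/\ell$, put
\[
\gamma_P(s):=\Phi\big(s,\ \omega^{-1}a(P,s)\sin(\omega s)\big).
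\]
This is the graph of a smooth function in the strip. It is therefore embedded and homotopic to $\gamma$, that is, a loop.

The following error terms are uniform in $P,Q\in\Omega$ and $s$. The second argument of $\Phi$ is $O(\omega^{-1})$ and has derivative $a(P,s)\cos(\omega s)+O(\omega^{-1})$. Since $\partial_s\Phi$ and $\partial_u\Phi$ are orthonormal at $u=0$, we get
\[
Q(\gamma_P(s))\,|\dot\gamma_P(s)|=Q(\gamma(s))\sqrt{1+a(P,s)^2\cos^2(\omega s)}+O(\omega^{-1}).
\]
Divide $[0,\ell]$ into periods of length $2\pi/\omega$. On each of them, $Q(\gamma(s))$ and $a(P,s)$ are constant up to $O(\omega^{-1})$. Integrating period by period gives
\[
\int_{\gamma_P}Q=\int_0^\ell Q(\gamma(s))\,m(a(P,s))\dd s+O(\omega^{-1}),
\]
and it remains to take $\omega$ large.
\end{proof}

The next lemma is needed only for geodesic cycles.

\begin{lemma}[Inscribed cycles]\label{lem:polygon}
Let $\gamma_P:\R/\ell\Z\to\M$, $P\in\Omega$, be loops such that $\gamma_P(s)$ is smooth in $(P,s)$, and let $\varepsilon>0$. There are simple, contractible geodesic cycles $\sigma_P$ such that $\int_{\sigma_P}Q$ is continuous in $P$ and
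\[
\Big|\int_{\sigma_P}Q-\int_{\gamma_P}Q\Big|\le\varepsilon,\qquad P,Q\in\Omega.
\]
\end{lemma}

\begin{proof}
Let $h=\ell/n$ with $n$ large. On $[jh,(j+1)h]$, let $\sigma_P$ be the minimizing geodesic from $\gamma_P(jh)$ to $\gamma_P((j+1)h)$, at constant speed. These short geodesics depend smoothly on their endpoints, which gives the continuity in $P$.

Embed $\M$ smoothly in a Euclidean space with norm $\|\cdot\|$. Below, $c,C>0$ do not depend on $P$ or $n$, and $|s-s'|$ is the distance in $\R/\ell\Z$. We have
\[
\|\gamma_P(s)-\gamma_P(s')\|\ge c\,|s-s'|.
\]
For close $s,s'$ this holds because $\|\dot\gamma_P\|$ is bounded below and $\|\ddot\gamma_P\|$ is bounded above. For the other pairs it follows from injectivity and compactness.

The speed of $\sigma_P$ is at most the maximal speed of $\gamma_P$, so the geodesic equation bounds $\|\ddot\sigma_P\|$ uniformly. On each interval $[jh,(j+1)h]$, the difference $e:=\sigma_P-\gamma_P$ thus has a uniformly bounded second derivative and vanishes at both ends. Rolle's theorem, applied to each coordinate, yields $\|\dot e\|\le Ch$ and then $\|e\|\le Ch^2$. Hence
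\[
\|\sigma_P(s)-\sigma_P(s')\|\ge(c-Ch)\,|s-s'|,
\]
and $\sigma_P$ is simple for small $h$. It is contractible, because the short geodesics from $\sigma_P(s)$ to $\gamma_P(s)$ provide a homotopy. Finally, the bounds on $e$ and $\dot e$ show that $Q(\sigma_P)|\dot\sigma_P|\to Q(\gamma_P)|\dot\gamma_P|$ as $h\to0$, uniformly in $P,Q\in\Omega$ and in $s$ outside the vertices.
\end{proof}

\subsection{Proof of the principle}
\begin{proof}[Proof of Theorem \ref{thm:principle}]
Fix a smooth function $\chi:\R\to[0,\infty)$ whose zero set is $(-\infty,0]$. For $\lambda>0$, consider the continuous function
\[
G_\lambda(P):=\int_\gamma P\,m\big(\lambda\chi(P)\big)-L\int_\M P\dd\mu,\qquad P\in\partial\Omega.
\]
At points where $P\le0$, the first integrand equals $P$. At points where $P>0$, it increases to $+\infty$ with $\lambda$. In particular, $G_\lambda(P)$ is nondecreasing in $\lambda$. If $P\le0$ on all of $\gamma$, then \eqref{eq:condition} applied to $-P$ gives $G_\lambda(P)>0$. Otherwise $P$ is positive on an arc of $\gamma$, and $G_\lambda(P)\to+\infty$ as $\lambda\to\infty$. The open sets $\{G_\lambda>0\}$ therefore increase with $\lambda$ and cover the compact sphere $\partial\Omega$. So there are $\lambda,\varepsilon>0$ with $G_\lambda\ge3\varepsilon$ on $\partial\Omega$.

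Apply Lemma \ref{lem:corrugation} with $a(P,s):=\lambda\chi(P(\gamma(s)))$ to obtain loops $\gamma_P$, and then Lemma \ref{lem:polygon} to obtain geodesic cycles $\sigma_P$. Let $(\Gamma_P)_{P\in\Omega}$ be either of these two families. Define the continuous map $F:\Omega\to\Pi$ by
\[
\langle F(P),Q\rangle=\int_{\Gamma_P}Q-L\int_\M Q\dd\mu,\qquad Q\in\Pi.
\]
The two lemmas, with $Q=P$, give
\begin{equation}\label{eq:outward}
\langle F(P),P\rangle\ge G_\lambda(P)-2\varepsilon>0,\qquad P\in\partial\Omega.
\end{equation}
If $F$ had no zero, then $-F/\|F\|_{L^2}$ would have a fixed point $P\in\partial\Omega$ by Brouwer's theorem. This would give $\langle F(P),P\rangle=-\|F(P)\|_{L^2}<0$, contrary to \eqref{eq:outward}. Hence $F(P_0)=0$ for some $P_0\in\Omega$, and $\hat\gamma:=\Gamma_{P_0}$ satisfies \eqref{eq:exact}.
\end{proof}

\section{The initial curve}\label{sec:initial}

Let $d_\M$ be the Riemannian distance, $B_r(x)$ the closed ball, and $\inj(\M)>0$ the injectivity radius. By compactness, there are $c_0,C_0>0$ such that, for all $x\in\M$,
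\begin{equation}\label{eq:volume}
\mu(B_r(x))\ge c_0r^d\quad(0<r\le1),\qquad \mu(B_r(x))\le C_0r^d\quad(r>0).
\end{equation}
In this section, $0<r<\min(1,\inj(\M)/2)$.

\subsection{Pushing out a finger}
\begin{lemma}[Finger move]\label{lem:finger}
Let $\gamma$ be a loop, $Z\subseteq\gamma$ a finite set, and $x\in\M$ a point with $d_\M(x,\gamma)=r$. One can replace a subarc of $\gamma$ by an arc $\alpha\subseteq B_{2r}(x)$ of length less than $2r$ so that the result is a loop that contains $Z$ and a point $z$ with $d_\M(x,z)<r/2$.
\end{lemma}

\begin{proof}
Parametrize $\gamma:\R/\ell\Z\to\M$ by arclength with $d_\M(x,\gamma(0))=r$. For $s$ near $0$, use geodesic polar coordinates about $x$ to write
\[
\gamma(s)=\exp_x\big(\rho(s)\theta(s)\big),\qquad \rho(s)=d_\M(x,\gamma(s))\geq r,\quad|\theta(s)|=1.
\]
Since $\rho$ is minimal at $0$, we have $\dot\rho(0)=0$ and hence $\dot\theta(0)\ne0$. Choose $0<\delta<\ell/2$ such that, on $[-\delta,\delta]$, we have $\rho<2r$ and $\theta$ is an injective immersion.

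The radial segment from $x$ to $\gamma(0)$ meets $\gamma$ only at its endpoint, because its other points have distance less than $r$ from $x$. So it is disjoint from the compact set $E:=\gamma([\delta,\ell-\delta])$. For small $\varepsilon\in(0,\delta)$, the thin sector
\[
\Sigma:=\{\exp_x(u\theta(s)):0\le s\le\varepsilon,\ 0\le u\le\rho(s)\}\subseteq B_{2r}(x)
\]
is then disjoint from $E$ as well, and the open arc $\gamma((0,\varepsilon))$ contains no point of $Z$.

Fix a smooth function $\beta:\R\to[0,1]$, supported in $[0,1]$, that increases to $\beta(1/2)=1$ and then decreases. On $[-\delta,\delta]$, keep $\theta$ and replace $\rho$ by
\[
\tilde\rho(s):=\rho(s)-\tfrac23r\,\beta(s/\varepsilon)\ge r/3.
\]
This changes only $\gamma((0,\varepsilon))$, into an arc $\alpha\subseteq\Sigma$. The new curve is an injective immersion on $[-\delta,\delta]$ because $\theta$ is one, and $\alpha$ misses $E$. Hence it is embedded. Scaling $\beta$ down to zero is a homotopy to $\gamma$, so the new curve is a loop, and it contains $Z$.

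The speed of $\alpha$ is at most $\frac{2r}{3\varepsilon}|\beta'(s/\varepsilon)|+C$, with $C$ independent of $\varepsilon$. Since $\int|\beta'|=2$, the length of $\alpha$ is at most $\frac43r+C\varepsilon$. The point $z$ with parameter $\varepsilon/2$ satisfies $d_\M(x,z)=\tilde\rho(\varepsilon/2)\le r/3+\varepsilon$. Both required bounds hold for small $\varepsilon$.
\end{proof}

\subsection{A dense loop with little local length}
\begin{proposition}\label{prop:initial}
Put $A:=2\cdot4^d/c_0$. There is a loop $\gamma$ such that
\begin{itemize}
\item[(i)] $d_\M(x,\gamma)<r$ for all $x\in\M$;
\item[(ii)] for all continuous $f:\M\to[0,\infty)$,
\[
\int_\gamma f\le A\,r^{1-d}\int_\M\max_{B_{3r}(x)}f\ \dd\mu(x).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Pick $x_1\in\M$. Let $\gamma_1=\alpha_1$ be a circle in normal coordinates about $x_1$, of radius less than $r/2$ and length less than $2r$, and pick $z_1\in\gamma_1$.

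Suppose that we have a loop $\gamma_n$, points $x_1,\dots,x_n\in\M$, and points $z_1,\dots,z_n\in\gamma_n$ with $d_\M(x_j,z_j)<r/2$. If some point $x_{n+1}$ has distance exactly $r$ from $\gamma_n$, apply Lemma \ref{lem:finger} to it with $Z=\{z_1,\dots,z_n\}$. This gives a loop $\gamma_{n+1}$, its new arc $\alpha_{n+1}$, and a point $z_{n+1}$. For $j\le n$,
\[
d_\M(x_{n+1},x_j)\ge d_\M(x_{n+1},z_j)-d_\M(z_j,x_j)>r/2.
\]
The balls $B_{r/4}(x_j)$ are thus pairwise disjoint, and \eqref{eq:volume} forces the process to stop, say at $\gamma:=\gamma_N$. The continuous function $d_\M(\cdot,\gamma)$ on the connected space $\M$ takes the value $0$ and omits the value $r$. This proves (i).

The simple curve $\gamma$ lies in $\alpha_1\cup\dots\cup\alpha_N$, where $\alpha_j\subseteq B_{2r}(x_j)$ has length less than $2r$. Moreover, $B_{2r}(x_j)\subseteq B_{3r}(x)$ for every $x\in B_{r/4}(x_j)$. Therefore
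\[
\int_\gamma f\le2r\sum_{j=1}^N\max_{B_{2r}(x_j)}f
\le\frac{2r}{c_0(r/4)^d}\sum_{j=1}^N\int_{B_{r/4}(x_j)}\max_{B_{3r}(x)}f\ \dd\mu(x),
\]
and (ii) follows from the disjointness of the balls.
\end{proof}

\section{A gradient estimate and proofs of the main theorems}\label{sec:proofs}

\subsection{The gradient estimate}
The following bound is a case of \cite[Theorem 2.1]{FM1}. Its application to derivatives of Laplace--Beltrami eigenfunctions is spelled out in \cite[Section 3]{GG}, where one step of the original proof is also completed.\footnote{The standing assumption of orientability in \cite{GG} is immaterial here. The kernel on a nonorientable manifold is an average of two values of the kernel on its orientable double cover, and distances in the cover are no smaller.}

\begin{theorem}[Filbir and Mhaskar]\label{thm:kernel}
Let $\psi\in\mathcal C_c^\infty(\R)$ be even and put $K_t(x,y):=\sum_j\psi(\lambda_j/t)\varphi_j(x)\varphi_j(y)$. There is $C>0$, depending only on $\M$ and $\psi$, such that
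\[
|\nabla_xK_t(x,y)|\le\frac{C\,t^{d+1}}{(1+t\,d_\M(x,y))^{d+1}},\qquad x,y\in\M,\quad t\ge1.
\]
\end{theorem}

We use it through a standard form of Bernstein's inequality, compare \cite{FM2}.

\begin{lemma}\label{lem:bernstein}
There is $D\ge1$, depending only on $\M$, such that
\[
\int_\M\max_{B_{1/t}(x)}|\nabla P|\ \dd\mu(x)\le D\,t\int_\M|P|\dd\mu,\qquad P\in\Pi_t(\M),\quad t\ge1.
\]
\end{lemma}

\begin{proof}
Fix $\psi$ with $\psi=1$ on $[-1,1]$, so that $P=\int_\M K_t(\cdot,y)P(y)\dd\mu(y)$. For $x'\in B_{1/t}(x)$, we have $1+t\,d_\M(x,y)\le2(1+t\,d_\M(x',y))$. Theorem \ref{thm:kernel} thus gives
\[
\max_{B_{1/t}(x)}|\nabla P|\le2^{d+1}C\,t\int_\M\frac{t^d}{(1+t\,d_\M(x,y))^{d+1}}\,|P(y)|\dd\mu(y).
\]
Now integrate in $x$. The integral of the fraction is bounded independently of $y$ and $t$, as one sees by applying \eqref{eq:volume} to the balls $B_{2^k/t}(y)$, $k\ge0$.
\end{proof}

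\subsection{Proof of Theorem \ref{thm:main}}
With $A$ from Proposition \ref{prop:initial} and $D$ from Lemma \ref{lem:bernstein}, put
\[
\kappa:=\min\Big(\frac1{10D},\frac{\inj(\M)}3\Big),\qquad C_\M:=3A\,\kappa^{1-d}.
\]
Let $t\ge1$ and $L\ge C_\M t^{d-1}$. Set $r:=\kappa/t$, so that $3r\le1/t$ and $L\ge3Ar^{1-d}$, and let $\gamma$ be the loop from Proposition \ref{prop:initial}. We check condition \eqref{eq:condition} for $\Pi=\Pi_t(\M)$.

Let $P\in\Pi_t(\M)$ be nonzero with $P\ge0$ on $\gamma$, and write
\[
P^*(x):=\max_{B_{3r}(x)}|P|,\qquad g(x):=\max_{B_{1/t}(x)}|\nabla P|.
\]
Every $x$ is within distance $r$ of $\gamma$, so $P(x)\ge-rg(x)$. It follows that $|P|\le P+2rg$, and hence
\[
P^*\le|P|+3rg\le P+5rg.
\]
We integrate and use Lemma \ref{lem:bernstein}, together with $5rDt\le1/2$ and $|P|\le P^*$:
\[
\int_\M P^*\dd\mu\le\int_\M P\dd\mu+\frac12\int_\M P^*\dd\mu.
\]
Thus $0<\int_\M P^*\dd\mu\le2\int_\M P\dd\mu$. Proposition \ref{prop:initial}(ii) with $f=|P|$ now yields
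\[
\int_\gamma P\le A\,r^{1-d}\int_\M P^*\dd\mu\le2A\,r^{1-d}\int_\M P\dd\mu<L\int_\M P\dd\mu,
\]
which is \eqref{eq:condition}.

Theorem \ref{thm:principle} provides a loop, and also a simple, contractible geodesic cycle, that satisfies \eqref{eq:exact} for all $Q\in\Pi_t(\M)$. The choice $Q\equiv1$ shows that its length is $L$. Equation \eqref{eq:exact} is then the design property. \qed

\begin{remark}
The homotopies in Lemmas \ref{lem:corrugation} and \ref{lem:finger} run through embeddings. The smooth design curves obtained here are therefore isotopic to a small circle. In particular, they are unknotted when $d=3$.
\end{remark}

\subsection{The sphere: proof of Theorem \ref{thm:sphere}}
On $\Sd$, a polynomial of degree at most $t$ is a sum of spherical harmonics of degrees $l\le t$. Their eigenvalues satisfy $l(l+d-1)\le dt^2$, so the polynomial belongs to $\Pi_{\sqrt d\,t}(\Sd)$. Applying Theorem \ref{thm:main} with $\sqrt d\,t$ in place of $t$ proves Theorem \ref{thm:sphere} with $C_d:=d^{(d-1)/2}C_{\Sd}$. \qed

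\end{document}
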